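\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[a4paper, textwidth=14cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\x}{\bar{x}}
\newcommand{\hn}{\hat{n}}
\newcommand{\rats}{\overset{t.s.}{\longrightarrow}}
\newcommand{\T}{T_{\epsilon}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cHd}{\mathcal{H}_{\mathrm{div}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}^{\epsilon}}
\newcommand{\bH}{\mathbb{H}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title{A short derivation of Darcy's law for Stokes flow with Navier slip in thin perforated layers}
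\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fabricius and Gahn on Stokes flow with Navier slip in a perforated layer whose thickness and period are both of order $\eps$. If the pressure is split into its cell means and a remainder, one summation by parts turns the microscopic problem into a two pressure Stokes model with a difference quotient in place of the macroscopic gradient. This identity yields both the pressure estimate and the limit equation, for all slip regimes at once. No restriction operator, extension operator or decomposition of functionals is needed. For layers that are open at the top or bottom, the argument shows that the original statement has to be corrected: the limit pressure equals the external pressure.
\end{abstract}

\section{Introduction}

This note deals with the passage from the Stokes equations to Darcy's law in a periodically perforated layer $\Omega^\eps\subset\R^n$, $n\ge2$, whose thickness and pores both have size $\eps$. Velocity and pressure solve
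\begin{equation}\label{Stokes}
-\nabla\cdot\bigl(-p^\eps I+2\mu D(u^\eps)\bigr)=f^\eps,\qquad \nabla\cdot u^\eps=0\qquad\text{in }\Omega^\eps,
\end{equation}
where $\mu>0$ and $D(u)=\frac12(\nabla u+\nabla u^T)$. Along the pore walls $\Gamma_D^\eps$ the fluid slips with friction,
\begin{equation}\label{slip}
u^\eps\cdot\hn=0,\qquad 2\mu[D(u^\eps)\hn]_\tau+\alpha\eps^\gamma u^\eps=g^\eps_\tau\qquad\text{on }\Gamma_D^\eps .
\end{equation}
Here $\alpha\ge0$, $\gamma\in\R$, $\hn$ is the outer normal, and $\tau$ marks tangential parts. The outer boundary $\Gamma_N^\eps$ is exposed to a given pressure,
\begin{equation}\label{traction}
\bigl(p^\eps I-2\mu D(u^\eps)\bigr)\hn=p_b^\eps\,\hn\qquad\text{on }\Gamma_N^\eps .
\end{equation}
Fabricius and Gahn \cite{FG} showed that $(\eps^{-2}u^\eps,p^\eps)$ converges in the two-scale sense to the solution of a two pressure Stokes model, and deduced an $(n-1)$-dimensional Darcy law. Our aim is a simpler proof under the same hypotheses. The limit depends on two features of the problem:
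\begin{itemize}
\item the limit $\lambda$ of $\lambda_\eps:=\alpha\eps^{1+\gamma}$. It is $0$ if $\alpha=0$ or $\gamma>-1$, it is $\alpha$ if $\gamma=-1$, and it is $\infty$ if $\alpha>0$ and $\gamma<-1$;
\item whether the fluid is enclosed by the solid (\emph{closed layer}) or reaches the top or bottom (\emph{open layer}).
\end{itemize}

The classical way to bound the pressure is to extend it into the solid by duality, using the restriction operator of Tartar \cite{Tartar}, which Allaire \cite{Allaire89} generalized to connected solids. In the two-scale approach \cite{Allaire92,Allaire97} the two limit pressures are then recovered from an orthogonality argument. Slip conditions were studied in \cite{Allaire91,CDE,CE}. The proof in \cite{FG} adapts this scheme to thin layers. It constructs a restriction operator, extends the pressure and the velocity, uses the density of smooth fields satisfying a microscopic and a macroscopic divergence constraint, and characterizes the functionals that vanish on such fields. Restriction operators are also used in the recent related works \cite{GahnRevnic,DFW}.

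The work closest to ours in technique is that of Lozinski \cite{Lozinski} on convergence rates for the no-slip problem. Following the macroelement technique for finite elements \cite{BN,Stenberg}, he proves an inf-sup condition in a norm built from the oscillation of the pressure in each cell and the jumps of its cell means. Our Lemma~\ref{LemPressure} is the counterpart of that estimate for the boundary condition \eqref{traction}, and we do not claim its idea as new. To identify the limit, \cite{Lozinski} compares the solution with an ansatz, using an interpolation operator, flux correctors and additional regularity of the Darcy solution.

We instead keep the jumps in the equation. Write $p^\eps-p_b^\eps=Q+\eps R$, where in a closed layer $Q$ is the mean over each cell. Summation by parts, as in a finite volume scheme, turns the pressure term of the weak formulation into
\[
\int \nabla^\eps Q\cdot(\text{flux of the test function through the cell faces})-\iint R\,\nabla_y\cdot(\text{test function}),
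\]
where $\nabla^\eps$ is a difference quotient. Thus both pressures are present before the limit is taken. The proof consists of three choices of test function:
\begin{itemize}
\item a Bogovski\u{\i} field in each cell bounds $R$;
\item a bump on each face bounds $\nabla^\eps Q$, which also gives the $H^1$-regularity and the boundary values of the limit pressure;
\item a product $\varphi(\x)\psi(x/\eps)$, with no divergence constraint, gives the two pressure model.
\end{itemize}
Beyond standard facts on Sobolev and Hilbert spaces, we use only the inequalities of Korn and Bogovski\u{\i} on the single reference cell. Our notation for rescaling cells is periodic unfolding \cite{CDG08,NJ}, which was applied to Stokes flow in \cite{CDG05,CE}. The rigid motion argument in Lemma~\ref{LemKorn} is that of \cite{FG}, and we include it in full. Fields carrying a unit flux through one face also occur in the restriction operators of \cite{Allaire89,FG}.

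Section~\ref{SecMicro} describes the microscopic model and Section~\ref{SecMain} states the results. The summation by parts is carried out in Section~\ref{SecTwoPressure}. Section~\ref{SecApriori} contains existence, estimates and compactness, and Section~\ref{SecDerivation} the passage to the limit. The standard facts we use are stated in two appendices.

\section{The microscopic model}\label{SecMicro}

The geometry and the assumptions on the data are those of \cite{FG}.

\subsection{The microscopic geometry and notations}

Put $\Lambda:=\Z^{n-1}\times\{0\}$ and $\x:=(x_1,\dots,x_{n-1})$. Vectors of $\R^{n-1}$, such as $\nabla_{\x}p$, are also regarded as vectors of $\R^n$ with last component zero. The index $i$ always runs from $1$ to $n-1$, and $C$ denotes constants independent of $\eps$.

The solid is a non-empty, open, $\Lambda$-invariant subset $E_s$ of the slab $\R^{n-1}\times(-1,1)$. The fluid $E_f$ is the complement of $\overline{E_s}$ in the slab. Let
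\[
Y:=(0,1)^{n-1}\times(-1,1),\qquad Y_f:=Y\cap E_f,\qquad \Gamma_D:=Y\cap\partial E_s .
\]
Both $E_f$ and $Y_f$ are Lipschitz domains, and in particular connected. Let $S_N^\pm$ be the relative interior of the part of $\partial Y_f$ in the face $(0,1)^{n-1}\times\{\pm1\}$, and let $S_N:=S_N^+\cup S_N^-$. The layer is \emph{closed} if $S_N=\emptyset$ and \emph{open} otherwise. Neighbouring cells communicate through the \emph{openings}
\[
S_i:=\{y\in E_f:\ y_i=1,\ 0<y_l<1\text{ for }l\ne i,n\}.
\]
Up to sets of surface measure zero,
\begin{equation}\label{boundary}
\partial Y_f=\Gamma_D\cup S_N\cup\bigcup_i\bigl(S_i\cup(S_i-e_i)\bigr).
\end{equation}
This says that no piece of wall lies in a face of $Y$. It is tacitly assumed in \cite{FG}, whose cell problems would otherwise lack a boundary condition on part of $\partial Y_f$. The space $H^1_\#(Y_f)$ consists of the functions in $H^1(Y_f)$ with equal traces on $S_i$ and $S_i-e_i$ for all $i$. We extend them periodically to $E_f$.

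Since $E_f$ is connected, it meets the hyperplane $y_i=1$. Since it is open and periodic, $S_i\neq\emptyset$. Fix a small ball $B_i\subset E_f$ centred on $S_i$ that meets no other face of any cell $Y+k$, $k\in\Lambda$. This ball joins $Y_f$ to $Y_f+e_i$. Fix also a field
\begin{equation}\label{bump}
\theta_i\in C_0^\infty(B_i)^n\qquad\text{with}\qquad\int_{S_i}\theta_i\cdot e_i\,d\sigma=1 .
\end{equation}

Finally, let $\Sigma:=(0,L_1)\times\dots\times(0,L_{n-1})$ with $L_i\in\N$, let $\eps^{-1}\in\N$ with $\eps\le\frac12$, and put
\[
\Omega_M^\eps:=\Sigma\times(-\eps,\eps),\qquad \Omega^\eps:=\Omega_M^\eps\cap\eps E_f,\qquad \Gamma_D^\eps:=\Omega_M^\eps\cap\partial\Omega^\eps .
\]
The rest of $\partial\Omega^\eps$ is $\Gamma_N^\eps$. Up to null sets, $\Omega^\eps$ is a union of whole cells $\eps(Y_f+k)$, $k\in\Lambda$, and $\Gamma_D^\eps$ is the union of their walls $\eps(\Gamma_D+k)$.

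\subsection{The microscopic model}

Let $\cX:=\{\phi\in H^1(\Omega^\eps)^n:\ \phi\cdot\hn=0\text{ on }\Gamma_D^\eps\}$. A weak solution of \eqref{Stokes}--\eqref{traction} is a pair $(u^\eps,p^\eps)\in\cX\times L^2(\Omega^\eps)$ with $\nabla\cdot u^\eps=0$ such that, with $q^\eps:=p^\eps-p_b^\eps$ and for all $\phi\in\cX$,
\begin{multline}\label{weak}
2\mu\int_{\Omega^\eps}D(u^\eps):D(\phi)\,dx+\alpha\eps^\gamma\int_{\Gamma_D^\eps}u^\eps\cdot\phi\,d\sigma-\int_{\Omega^\eps}q^\eps\,\nabla\cdot\phi\,dx\\
=\int_{\Omega^\eps}(f^\eps-\nabla p_b^\eps)\cdot\phi\,dx+\int_{\Gamma_D^\eps}g^\eps\cdot\phi\,d\sigma .
\end{multline}

\noindent\textbf{Assumptions on the data.} The two-scale convergence $\rats$ is defined in Appendix~\ref{AppTS}.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $\|f^\eps\|_{L^2(\Omega^\eps)}\le C\sqrt\eps$ and $f^\eps\rats f^0\in L^2(\Sigma)^n$.
\item\label{A2} $\|p_b^\eps\|_{H^1(\Omega^\eps)}\le C\sqrt\eps$, $p_b^\eps\rats p_b\in H^1(\Sigma)$ and $\nabla p_b^\eps\rats\nabla_{\x}p_b+\nabla_yp_b^1$. Here $p_b^1\in L^2(\Sigma,H^1_\#(Y_f))$ has the form $p^1_{b,\Sigma}(\x)\,p^1_{b,N}(y)$ with $p^1_{b,\Sigma}\in L^2(\Sigma)$ and $p^1_{b,N}\in H^1(Y_f)$.
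\item\label{A3} $\|g^\eps\|_{L^2(\Gamma_D^\eps)}\le C\eps$ and $\eps^{-1}g^\eps\rats g^0=g_\Sigma(\x)\,g_{\Gamma_D}(y)$ on $\Gamma_D^\eps$, with $g_\Sigma\in L^2(\Sigma)$ and $g_{\Gamma_D}\in L^2(\Gamma_D)^n$.
\item\label{A4} The only vector $\xi\in\R^n$ with $\xi\cdot\hn=0$ almost everywhere on $\Gamma_D$ is $\xi=0$.
\end{enumerate}

\section{Main results}\label{SecMain}

For $\lambda<\infty$ the two pressure Stokes model reads
\begin{equation}\label{macro}
\begin{aligned}
-2\mu\nabla_y\cdot D_y(u_0)+\nabla_{\x}p_0+\nabla_yp_1=f^0,\quad\nabla_y\cdot u_0&=0&&\text{in }\Sigma\times Y_f,\\
u_0\cdot\hn=0,\quad 2\mu[D_y(u_0)\hn]_\tau+\lambda u_0&=g^0_\tau&&\text{on }\Sigma\times\Gamma_D,\\
\bigl(p_1I-2\mu D_y(u_0)\bigr)\hn&=p_b^1\hn&&\text{on }\Sigma\times S_N,\\
p_0&=p_b&&\text{on }\partial\Sigma,
\end{aligned}
\end{equation}
with periodic conditions in $\bar y$. For $\lambda=\infty$ the second line is replaced by $u_0=0$. With $\bar u_0:=\int_{Y_f}u_0\,dy$, the system is completed by
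\begin{equation}\label{closing}
\nabla_{\x}\cdot\bar u_0=0\ \text{ in }\Sigma\quad\text{(closed layer)},\qquad\qquad p_0=p_b\ \text{ in }\Sigma\quad\text{(open layer)}.
\end{equation}

To treat all cases together we use the following spaces. Let $\cH$ be the space of $\psi\in H^1_\#(Y_f)^n$ with $\psi\cdot\hn=0$ on $\Gamma_D$ if $\lambda<\infty$, and with $\psi=0$ on $\Gamma_D$ if $\lambda=\infty$. Let $\cHd$ be its subspace of solenoidal fields. Let $\cL$ be $L^2(Y_f)$ for an open layer, and its subspace $L^2_0(Y_f)$ of functions with mean zero for a closed layer. Put
\[
a_s(v,\psi):=2\mu\int_{Y_f}D_y(v):D_y(\psi)\,dy+s\int_{\Gamma_D}v\cdot\psi\,d\sigma\quad(0\le s<\infty),\qquad a_\infty:=a_0 .
\]
A weak solution of \eqref{macro}--\eqref{closing} is a triple
\[
(u_0,p_0,p_1)\in L^2(\Sigma,\cHd)\times\bigl(p_b+H^1_0(\Sigma)\bigr)\times L^2(\Sigma,\cL)
\]
that satisfies \eqref{closing} and, for all $\Phi\in L^2(\Sigma,\cH)$,
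\begin{multline}\label{macroweak}
\int_\Sigma a_\lambda(u_0,\Phi)\,d\x+\int_\Sigma\int_{Y_f}\bigl(\nabla_{\x}p_0\cdot\Phi-p_1\nabla_y\cdot\Phi\bigr)\,dy\,d\x\\
=\int_\Sigma\Bigl(\int_{Y_f}f^0\cdot\Phi\,dy+\int_{\Gamma_D}g^0\cdot\Phi\,d\sigma-\int_{S_N}p_b^1\,\Phi\cdot\hn\,d\sigma\Bigr)d\x .
\end{multline}
The cell solutions $w_1,\dots,w_n,w_\Gamma,w_N\in\cHd$ are defined by requiring, for all $\psi\in\cHd$,
\begin{equation}\label{cell}
\begin{gathered}
a_\lambda(w_j,\psi)=\mu\int_{Y_f}\psi_j\,dy,\qquad a_\lambda(w_\Gamma,\psi)=\mu\int_{\Gamma_D}g_{\Gamma_D}\cdot\psi\,d\sigma,\\
a_\lambda(w_N,\psi)=-\mu\int_{S_N}p^1_{b,N}\,\psi\cdot\hn\,d\sigma .
\end{gathered}
\end{equation}
They exist and are unique by Lemma~\ref{LemKorn} and the Lax--Milgram lemma. The effective coefficients are
\begin{equation}\label{coeff}
Ke_j:=\int_{Y_f}w_j\,dy\quad(j=1,\dots,n),\qquad\beta:=\int_{Y_f}w_\Gamma\,dy,\qquad\kappa:=\int_{Y_f}w_N\,dy .
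\end{equation}
Thus $K_{jl}=\mu^{-1}a_\lambda(w_j,w_l)$. Moreover $\beta=0$ if $\lambda=\infty$, and $\kappa=0$ for a closed layer.

\begin{thm}[$S_N=\emptyset$]\label{ThmClosed}
Assume \ref{A1}--\ref{A4}, and let $\alpha\ge0$ and $\gamma\in\R$. The microscopic problem has a unique weak solution, the problem \eqref{macro}--\eqref{closing} has a unique weak solution $(u_0,p_0,p_1)$, and for the whole sequence $\eps\to0$
\begin{equation}\label{conv}
\eps^{-2}u^\eps\rats u_0,\qquad\eps^{-1}\nabla u^\eps\rats\nabla_yu_0,\qquad p^\eps\rats p_0 .
\end{equation}
The Darcy velocity is $\bar u_0=\frac1\mu\bigl(K(f^0-\nabla_{\x}p_0)+\beta g_\Sigma\bigr)$, and $p_0$ is the unique weak solution of
\begin{equation}\label{Darcy}
\nabla_{\x}\cdot\bigl(K(f^0-\nabla_{\x}p_0)+\beta g_\Sigma\bigr)=0\ \text{ in }\Sigma,\qquad p_0=p_b\ \text{ on }\partial\Sigma .
\end{equation}
\end{thm}

\begin{thm}[$S_N\ne\emptyset$]\label{ThmOpen}
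Under the same assumptions, both problems are again uniquely solvable and \eqref{conv} holds. Now $p_0=p_b$ and $\eps^{-1}(p^\eps-p_b^\eps)\rats p_1-p_b^1$, and Darcy's law takes the form
\begin{equation}\label{DarcyOpen}
\bar u_0=\frac1\mu\bigl(K(f^0-\nabla_{\x}p_b)+\beta g_\Sigma+\kappa p^1_{b,\Sigma}\bigr).
\end{equation}
\end{thm}

\begin{rem}
We compare these statements with those of \cite{FG}. Numbers refer to the arXiv version of October 2022; we have not compared it with the journal version.
\begin{enumerate}[label=(\roman*)]
\item Theorem~\ref{ThmClosed} is the main result, Theorem~3.1, of \cite{FG}, together with the closed case of Theorem~3.4 there. Three misprints are corrected. The pressure $p_1$ is determined up to a function of $\x$, which we fix by the zero mean. For $\lambda=0$ the cell problems of \cite{FG} give $K_{jl}=2\int_{Y_f}D_y(w_j):D_y(w_l)\,dy$, with a factor $2$. The sign of $\beta g_\Sigma$ in \eqref{Darcy} is the one that follows from the formula for $\bar u_0$ in \cite{FG}.
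\item For open layers, Theorems~3.3 and~3.4 of \cite{FG} assert that $\nabla_{\x}\cdot\bar u_0=0$ and derive an elliptic equation for $p_0$ from this. Both assertions are false in general, see Example~\ref{Counter}. Theorem~\ref{ThmOpen} replaces them by $p_0=p_b$ and retains the remaining conclusions.
\end{enumerate}
\end{rem}

\section{Two pressure form of the microscopic model}\label{SecTwoPressure}

For $\x\in\R^{n-1}$ let $[\x]_\eps:=\eps\lfloor\x/\eps\rfloor\in\eps\Lambda$, with the integer part taken componentwise. For $v$ defined on $\Omega^\eps$ or $\Gamma_D^\eps$ put
\[
\T v(\x,y):=v([\x]_\eps+\eps y),\qquad \x\in\Sigma,\quad y\in Y_f\text{ or }y\in\Gamma_D .
\]
A change of variables in each cell gives
\begin{equation}\label{scaling}
\int_{\Omega^\eps}v\,dx=\eps\int_\Sigma\int_{Y_f}\T v\,dy\,d\x,\qquad\int_{\Gamma_D^\eps}v\,d\sigma=\int_\Sigma\int_{\Gamma_D}\T v\,d\sigma\,d\x,\qquad\nabla_y\T v=\eps\,\T\nabla v .
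\end{equation}
We write $\bH:=L^2(\Sigma,H^1(Y_f)^n)$ and $U^\eps:=\eps^{-2}\T u^\eps$. After division by $\eps$, equation \eqref{weak} becomes
\begin{equation}\label{unfolded}
\int_\Sigma a_{\lambda_\eps}(U^\eps,\T\phi)\,d\x+b_\eps(q^\eps,\phi)=\ell_\eps(\T\phi)\qquad\text{for all }\phi\in\cX,
\end{equation}
where
\begin{align*}
b_\eps(q,\phi)&:=-\frac1\eps\int_\Sigma\int_{Y_f}\T q\;\nabla_y\cdot\T\phi\,dy\,d\x,\\
\ell_\eps(\Phi)&:=\int_\Sigma\Bigl(\int_{Y_f}\T(f^\eps-\nabla p_b^\eps)\cdot\Phi\,dy+\int_{\Gamma_D}\eps^{-1}\T g^\eps\cdot\Phi\,d\sigma\Bigr)d\x .
\end{align*}
By \ref{A1}--\ref{A3} and Lemma~\ref{LemTS}, the functionals $\ell_\eps$ are bounded in $\bH'$ and converge weakly to
\[
\ell_0(\Phi):=\int_\Sigma\Bigl(\int_{Y_f}(f^0-\nabla_{\x}p_b-\nabla_yp_b^1)\cdot\Phi\,dy+\int_{\Gamma_D}g^0\cdot\Phi\,d\sigma\Bigr)d\x .
\]

The only singular term in \eqref{unfolded} is $b_\eps$. We split any $q\in L^2(\Omega^\eps)$ as
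\begin{equation}\label{split}
\T q(\x,y)=Q(\x)+\eps R(\x,y),\qquad R\in L^2(\Sigma,\cL),
\end{equation}
where $Q(\x)$ is the mean of $\T q(\x,\cdot)$ over $Y_f$ for a closed layer, and $Q:=0$ for an open layer. We extend $Q$ by zero to $\R^{n-1}$. Its discrete gradient $\nabla^\eps Q$ has the components
\[
\partial_i^\eps Q(\x):=\eps^{-1}\bigl(Q(\x+\eps e_i)-Q(\x)\bigr).
\]
The function $\partial_i^\eps Q$ vanishes outside $\Sigma_i^\eps:=\Sigma\cup(\Sigma-\eps e_i)$. For $\phi\in\cX$ we define the flux vector $J^\eps\phi$ by
\[
J_i^\eps\phi(\x):=\int_{S_i}\phi_i([\x]_\eps+\eps y)\,d\sigma_y\quad\text{for }\x\in\Sigma_i^\eps,
\]
and $J_i^\eps\phi:=0$ elsewhere. It records the flux through every opening, including those on the lateral boundary of the layer.

\begin{lem}\label{LemIdentity}
For all $q\in L^2(\Omega^\eps)$ and $\phi\in\cX$,
\begin{equation}\label{identity}
b_\eps(q,\phi)=\int_{\R^{n-1}}\nabla^\eps Q\cdot J^\eps\phi\,d\x-\int_\Sigma\int_{Y_f}R\;\nabla_y\cdot\T\phi\,dy\,d\x .
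\end{equation}
\end{lem}

\begin{proof}
For an open layer this is the definition of $b_\eps$. For a closed layer, fluid leaves a cell only through its openings. By \eqref{boundary} and the divergence theorem, for $\x\in\Sigma$,
\[
\int_{Y_f}\nabla_y\cdot\T\phi(\x,y)\,dy=\sum_i\bigl(J_i^\eps\phi(\x)-J_i^\eps\phi(\x-\eps e_i)\bigr).
\]
Multiply by $-\eps^{-1}Q(\x)$, integrate over $\R^{n-1}$, and replace $\x$ by $\x+\eps e_i$ in the terms containing $J_i^\eps\phi(\x-\eps e_i)$. The result is the first integral in \eqref{identity}. The part $\eps R$ of \eqref{split} gives the second.
\end{proof}

\section{Existence, \textit{a priori} estimates, and two-scale compactness}\label{SecApriori}

We begin with the Korn inequality, which controls the velocity.

\begin{lem}\label{LemKorn}
For all $\phi\in\cX$ and $\psi\in\cH$,
\[
\|\T\phi\|_{\bH}\le C\|D_y(\T\phi)\|_{L^2(\Sigma\times Y_f)},\qquad\|\psi\|_{H^1(Y_f)}\le C\|D_y(\psi)\|_{L^2(Y_f)} .
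\]
\end{lem}

\begin{proof}
The block $Z:=E_f\cap\bigl((0,2)^{n-1}\times(-1,1)\bigr)$ consists of $2^{n-1}$ copies of $Y_f$. They are joined by translates of the balls $B_i$, so $Z$ is connected. We claim that
\begin{equation}\label{block}
\|v\|_{H^1(Z)}\le C\|D(v)\|_{L^2(Z)}
\end{equation}
for all $v\in H^1(Z)^n$ with $v\cdot\hn=0$ on the walls of these copies.

If not, there are such fields $v_m$ of norm one with $D(v_m)\to0$. By Rellich's theorem and \eqref{Korn2}, applied on each copy, a subsequence converges in $H^1(Z)^n$. Its limit $v$ has norm one, is tangent to the walls, and satisfies $D(v)=0$. Hence $v(y)=c+Ay$ with $A$ skew-symmetric. Subtracting the wall conditions at $y+e_i$ and at $y$ gives $Ae_i\cdot\hn=0$ on $\Gamma_D$. By \ref{A4}, $Ae_i=0$ for all $i\le n-1$, and skew-symmetry gives $A=0$. Then $c=0$ by \ref{A4}, a contradiction.

Each cell of $\Omega^\eps$ lies in at least one and at most $2^{n-1}$ of the blocks $\eps(Z+k)\subset\Omega^\eps$, $k\in\Lambda$. Summing the squares of \eqref{block} for the fields $\phi(\eps(k+\cdot))$ proves the first inequality. The second is \eqref{block} for the periodic extension of $\psi$.
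\end{proof}

Next we estimate the two terms of \eqref{identity} in turn. Only test functions that vanish on the walls are used, so the friction plays no role.

\begin{lem}\label{LemPressure}
Let $q\in L^2(\Omega^\eps)$ and $M\ge0$ satisfy $b_\eps(q,\phi)\le M\|\T\phi\|_{\bH}$ for all $\phi\in\cX$ that vanish on $\Gamma_D^\eps$. Then
\[
\|R\|_{L^2(\Sigma\times Y_f)}+\|\nabla^\eps Q\|_{L^2(\R^{n-1})}+\|Q\|_{L^2(\R^{n-1})}\le CM .
\]
\end{lem}

\begin{proof}
Let $\mathcal B$ be the operator of Lemma~\ref{LemBog}. Since $R$ depends on $\x$ only through $[\x]_\eps$, we can define $\phi$ cell by cell by $\T\phi(\x,\cdot)=-\mathcal BR(\x,\cdot)$. This field vanishes on all walls and openings, so $\phi\in\cX$ and $J^\eps\phi=0$. By \eqref{identity},
\[
\|R\|^2=b_\eps(q,\phi)\le CM\|R\| .
\]

Now let $c_{i,k}$ be the value of $\partial_i^\eps Q$ on the cube $\{[\x]_\eps=\eps k\}$, and take
\[
\phi(x):=\sum_i\sum_{k\in\Lambda}c_{i,k}\,\theta_i(x/\eps-k),\qquad x\in\Omega^\eps .
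\]
This field vanishes on $\Gamma_D^\eps$. It need not vanish on the lateral boundary, where $\cX$ imposes no condition. By \eqref{bump} we have $J^\eps\phi=\nabla^\eps Q$. Each cell meets at most $2(n-1)$ of the bumps, so $\|\T\phi\|_{\bH}\le C\|\nabla^\eps Q\|$. By \eqref{identity},
\[
\|\nabla^\eps Q\|^2=b_\eps(q,\phi)+\int_\Sigma\int_{Y_f}R\;\nabla_y\cdot\T\phi\,dy\,d\x\le C(M+\|R\|)\,\|\nabla^\eps Q\| .
\]

Finally, $Q$ vanishes outside $\Sigma$, so for $\x\in\Sigma$ a telescoping sum gives
\[
Q(\x)=-\eps\sum_{m=0}^{L_1/\eps-1}\partial_1^\eps Q(\x+m\eps e_1).
\]
Hence $\|Q\|\le L_1\|\partial_1^\eps Q\|$.
\end{proof}

\begin{prop}\label{PropApriori}
The microscopic problem has a unique weak solution. If $Q^\eps$ and $R^\eps$ denote the parts of $q^\eps$ in \eqref{split}, then, with $L^2$-norms in the last three terms,
\[
\|U^\eps\|_{\bH}+\sqrt{\lambda_\eps}\,\|U^\eps\|_{L^2(\Sigma\times\Gamma_D)}+\|R^\eps\|+\|\nabla^\eps Q^\eps\|+\|Q^\eps\|\le C .
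\]
\end{prop}

\begin{proof}
Lemma~\ref{LemKorn} gives coercivity on $\cX$. Lemma~\ref{LemPressure} bounds $\T q=Q+\eps R$ in $L^2$ by $CM$, which is the inf-sup condition for $b_\eps$. Existence and uniqueness therefore follow from the saddle point theorem recalled in Appendix~\ref{AppBog}.

Take $\phi=\eps^{-2}u^\eps$ in \eqref{unfolded}. The pressure term vanishes, so
\[
\int_\Sigma a_{\lambda_\eps}(U^\eps,U^\eps)\,d\x\le C\|U^\eps\|_{\bH},
\]
and Lemma~\ref{LemKorn} gives the first two bounds. If $\phi\in\cX$ vanishes on $\Gamma_D^\eps$, then \eqref{unfolded} gives
\[
b_\eps(q^\eps,\phi)=\ell_\eps(\T\phi)-\int_\Sigma a_0(U^\eps,\T\phi)\,d\x\le C\|\T\phi\|_{\bH}.
\]
Lemma~\ref{LemPressure} now gives the other three.
\end{proof}

\begin{lem}\label{LemCompact}
Every subsequence of $\eps\to0$ has a further subsequence along which
\[
U^\eps\rightharpoonup u_0\text{ in }\bH,\qquad R^\eps\rightharpoonup r\text{ in }L^2(\Sigma,\cL),\qquad Q^\eps\rightharpoonup q_0,\ \ \nabla^\eps Q^\eps\rightharpoonup\nabla_{\x}q_0\text{ in }L^2(\R^{n-1}),
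\]
with $u_0\in L^2(\Sigma,\cHd)$ and $q_0\in H_0^1(\Sigma)$. The functions $u_0$ and $p_0:=p_b+q_0$ satisfy \eqref{closing}, and \eqref{conv} holds along this subsequence.
\end{lem}

\begin{proof}
Weak limits exist by Proposition~\ref{PropApriori}. Moving the difference quotient onto a smooth test function identifies the limit of $\nabla^\eps Q^\eps$. Thus $q_0$ belongs to $H^1(\R^{n-1})$ and vanishes outside the box $\Sigma$, so $q_0\in H_0^1(\Sigma)$.

The conditions $\nabla_y\cdot U^\eps=0$ in $Y_f$ and $U^\eps\cdot\hn=0$ on $\Gamma_D$ pass to the weak limit. If $\lambda=\infty$, the trace of $U^\eps$ on $\Sigma\times\Gamma_D$ tends to zero by Proposition~\ref{PropApriori}. For periodicity, note that
\[
U^\eps(\x,y)=U^\eps(\x+\eps e_i,y-e_i)\qquad\text{for }y\in S_i\text{ and }\x,\ \x+\eps e_i\in\Sigma .
\]
Multiply by $\varphi(\x)h(y)$ with $\varphi\in C_0^\infty(\Sigma)$ and $h\in L^2(S_i)$, integrate, and move the shift in $\x$ onto $\varphi$. In the limit $u_0(\x,y)=u_0(\x,y-e_i)$ on $\Sigma\times S_i$. Hence $u_0\in L^2(\Sigma,\cHd)$.

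For an open layer $Q^\eps=0$, so $p_0=p_b$. For a closed layer and $\varphi\in C_0^\infty(\Sigma)$, the field $\varphi u^\eps$ has zero normal trace on all of $\partial\Omega^\eps$. Therefore
\[
0=\eps^{-3}\int_{\Omega^\eps}u^\eps\cdot\nabla_{\x}\varphi\,dx=\int_\Sigma\int_{Y_f}U^\eps\cdot\T\nabla_{\x}\varphi\,dy\,d\x\longrightarrow\int_\Sigma\bar u_0\cdot\nabla_{\x}\varphi\,d\x .
\]
This proves \eqref{closing}. Finally $\T p^\eps=Q^\eps+\eps R^\eps+\T p_b^\eps\rightharpoonup p_0$, and Lemma~\ref{LemTS} gives \eqref{conv}.
\end{proof}

\section{Derivation of the macroscopic models}\label{SecDerivation}

We prove Theorems~\ref{ThmClosed} and~\ref{ThmOpen} together. For $\psi\in\cH$, the divergence theorem applied to $y_i\psi$ and to $p_b^1\psi$ gives
\begin{align}
\int_{S_i}\psi_i\,d\sigma&=\int_{Y_f}\bigl(\psi_i+y_i\nabla_y\cdot\psi\bigr)\,dy\qquad\text{provided }\psi\cdot\hn=0\text{ on }S_N,\label{Green1}\\
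\int_{S_N}p_b^1\,\psi\cdot\hn\,d\sigma&=\int_{Y_f}\bigl(\nabla_yp_b^1\cdot\psi+p_b^1\,\nabla_y\cdot\psi\bigr)\,dy .\label{Green2}
\end{align}
Indeed, opposite openings cancel by periodicity, except in \eqref{Green1}, where $y_i=1$ on $S_i$ and $y_i=0$ on $S_i-e_i$.

\subsection{The two pressure Stokes model}

Fix a subsequence as in Lemma~\ref{LemCompact}. Let $\varphi\in C_0^\infty(\Sigma)$ and $\psi\in\cH$, and test \eqref{unfolded} with $\phi^\eps(x):=\varphi(\x)\psi(x/\eps)$. Since $\T\phi^\eps(\x,y)=\varphi([\x]_\eps+\eps\bar y)\psi(y)$, we have the strong convergences
\[
\T\phi^\eps\to\Phi:=\varphi\psi\ \text{ in }\bH,\qquad J_i^\eps\phi^\eps\to\int_{S_i}\Phi_i\,d\sigma\ \text{ in }L^2(\R^{n-1}).
\]
By \eqref{identity}, every term in \eqref{unfolded} pairs a weakly and a strongly convergent sequence. In the friction term $\lambda_\eps\to\lambda$ if $\lambda<\infty$. If $\lambda=\infty$ that term is absent, because $\psi=0$ on $\Gamma_D$. We obtain
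\[
\int_\Sigma\Bigl(a_\lambda(u_0,\Phi)+\sum_i\partial_iq_0\int_{S_i}\Phi_i\,d\sigma-\int_{Y_f}r\,\nabla_y\cdot\Phi\,dy\Bigr)d\x=\ell_0(\Phi).
\]
For a closed layer we insert \eqref{Green1} in the middle term. For an open layer that term is zero. Inserting \eqref{Green2} in $\ell_0$ then gives exactly \eqref{macroweak}, with
\begin{equation}\label{p1}
p_0=p_b+q_0,\qquad p_1:=r-\bar y\cdot\nabla_{\x}q_0+p_b^1 .
\end{equation}
The products $\varphi\psi$ span a dense subspace of $L^2(\Sigma,\cH)$, so \eqref{macroweak} holds for all $\Phi$. For a closed layer we subtract from $p_1$ its mean over $Y_f$. This does not change \eqref{macroweak}, since then $\int_{Y_f}\nabla_y\cdot\psi\,dy=0$ for $\psi\in\cH$. Thus $(u_0,p_0,p_1)$ is a weak solution of \eqref{macro}--\eqref{closing}.

\subsection{Darcy's law and uniqueness}

Let $(u_0,p_0,p_1)$ be any weak solution of \eqref{macro}--\eqref{closing}. Then
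\begin{equation}\label{repr}
u_0=\frac1\mu\Bigl(\sum_{j=1}^n(f^0-\nabla_{\x}p_0)_j\,w_j+g_\Sigma\,w_\Gamma+p^1_{b,\Sigma}\,w_N\Bigr).
\end{equation}
Indeed, by \eqref{macroweak} and \eqref{cell}, the difference $v$ of the two sides satisfies $\int_\Sigma a_\lambda(v,\Phi)\,d\x=0$ for all $\Phi\in L^2(\Sigma,\cHd)$. Taking $\Phi=v$ and using Lemma~\ref{LemKorn} gives $v=0$. Integrating \eqref{repr} over $Y_f$ gives the formulas for $\bar u_0$ in both theorems. For a closed layer, \eqref{closing} then becomes \eqref{Darcy}.

Next we show that
\begin{equation}\label{pos}
K\xi\cdot\xi>0\qquad\text{for all }\xi\in\R^{n-1}\times\{0\},\ \xi\ne0 .
\end{equation}
The periodic field $\theta_i^\#:=\sum_{k\in\Lambda}\theta_i(\cdot-k)$ satisfies $\int_{Y_f}\nabla_y\cdot\theta_i^\#\,dy=0$. With $\mathcal B_0$ from Appendix~\ref{AppBog}, put $z_i:=\theta_i^\#-\mathcal B_0(\nabla_y\cdot\theta_i^\#)$. This field lies in $\cHd$ and vanishes on $S_N$. By \eqref{Green1} and \eqref{bump}, $\int_{Y_f}z_i\cdot e_l\,dy=\delta_{il}$ for $l\le n-1$. So $w:=\sum_l\xi_lw_l$ satisfies $a_\lambda(w,z_i)=\mu\xi_i$, and therefore $w\ne0$. Hence $K\xi\cdot\xi=\mu^{-1}a_\lambda(w,w)>0$.

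For a closed layer, \eqref{pos} and the Lax--Milgram lemma show that \eqref{Darcy} has exactly one weak solution. For an open layer $p_0=p_b$. In both cases $p_0$ is unique, and by \eqref{repr} so is $u_0$. The difference $\pi\in L^2(\Sigma,\cL)$ of two pressures $p_1$ then satisfies $\int_\Sigma\int_{Y_f}\pi\,\nabla_y\cdot\Phi\,dy\,d\x=0$ for all $\Phi\in L^2(\Sigma,\cH)$. The choice $\Phi=\mathcal B\pi$ gives $\pi=0$.

Since the limit is unique, \eqref{conv} holds for the whole sequence. For an open layer $R^\eps=\eps^{-1}\T(p^\eps-p_b^\eps)$ and $r=p_1-p_b^1$ by \eqref{p1}, which gives the additional convergence in Theorem~\ref{ThmOpen}. This completes the proof of both theorems.\qed

\begin{example}\label{Counter}
Take any open layer satisfying \ref{A4}, for instance one whose solid part in $Y$ is a ball compactly contained in $Y$. Let $f^\eps(x)=x_1e_1$, $g^\eps=0$ and $p_b^\eps=0$. Theorem~\ref{ThmOpen} gives $p_0=0$ and $\bar u_0=\mu^{-1}x_1Ke_1$. By \eqref{pos},
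\[
\nabla_{\x}\cdot\bar u_0=\frac1\mu\nabla_{\x}\cdot\bigl(K(f^0-\nabla_{\x}p_0)\bigr)=\frac{K_{11}}{\mu}>0 .
\]
So neither the macroscopic incompressibility nor the elliptic equation of \cite[Theorem~3.3]{FG} holds. The reason is that fluid can enter through $S_N$, so the computation of $\nabla_{\x}\cdot\bar u_0$ in Lemma~\ref{LemCompact} is valid only for closed layers.
\end{example}

\section{Conclusion}

The identity \eqref{identity} exhibits the two pressure structure at every fixed $\eps$. It gives the pressure estimate, and through \eqref{p1} it produces both limit pressures from weak limits of the microscopic pressure. The slip regime enters only through the number $\lambda$. The top and bottom of the layer enter only through the space $\cL$, which determines whether a macroscopic pressure $q_0$ is present. As in \cite{FG}, the layer consists of whole cells, and no rate of convergence is obtained.

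\appendix

\section{Two-scale convergence in thin domains}\label{AppTS}

We use the notion of \cite{NJ,FG}, with functions on $\Omega^\eps$ extended by zero. Let $C_\#(\overline Y)$ be the space of continuous functions that are periodic in $\bar y$. For $v^\eps\in L^2(\Omega^\eps)$ and $v_0\in L^2(\Sigma\times Y_f)$, we write $v^\eps\rats v_0$ if
\[
\frac1\eps\int_{\Omega^\eps}v^\eps(x)\,\zeta\Bigl(\x,\frac x\eps\Bigr)dx\to\int_\Sigma\int_{Y_f}v_0\,\zeta\,dy\,d\x\qquad\text{for all }\zeta\in L^2(\Sigma,C_\#(\overline Y)).
\]
Convergence on $\Gamma_D^\eps$ is defined in the same way, with surface integrals, continuous $\zeta$, and no factor $1/\eps$. The following equivalence is well known \cite{CDG08,NJ}.

\begin{lem}\label{LemTS}
If $\T v^\eps$ is bounded in $L^2(\Sigma\times Y_f)$, then $v^\eps\rats v_0$ if and only if $\T v^\eps\rightharpoonup v_0$ in that space. The same holds on $\Gamma_D^\eps$ with $L^2(\Sigma\times\Gamma_D)$.
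\end{lem}

\begin{proof}
Put $\zeta^\eps(x):=\zeta(\x,x/\eps)$. By \eqref{scaling}, the left-hand side of the definition is the $L^2$-product of $\T v^\eps$ and $\T\zeta^\eps$. For $\zeta\in C(\overline\Sigma,C_\#(\overline Y))$ we have $\T\zeta^\eps\to\zeta$ uniformly, and such $\zeta$ are dense in both $L^2$-spaces. The bound $\|\T\zeta^\eps\|_{L^2(\Sigma\times Y_f)}\le\sqrt2\,\|\zeta\|_{L^2(\Sigma,C_\#(\overline Y))}$ extends the strong convergence $\T\zeta^\eps\to\zeta$ to all admissible $\zeta$.
\end{proof}

\section{The Bogovski\u{\i} operator and other standard tools}\label{AppBog}

We use three classical results. The first two are applied only on the bounded Lipschitz domain $Y_f$ and its translates.

\medskip
\noindent\emph{Korn's second inequality} \cite[Chapter~I, \S2]{OSY}. For $v\in H^1(Y_f)^n$,
\begin{equation}\label{Korn2}
\|v\|_{H^1(Y_f)}\le C\bigl(\|v\|_{L^2(Y_f)}+\|D(v)\|_{L^2(Y_f)}\bigr).
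\end{equation}

\noindent\emph{Bogovski\u{\i}'s theorem} \cite{Bogovskii}, \cite[Section~III.3]{Galdi}. There is a bounded linear map $\mathcal B_0:L_0^2(Y_f)\to H_0^1(Y_f)^n$ with $\nabla\cdot\mathcal B_0h=h$.

\medskip
\noindent\emph{The saddle point theorem} \cite[Chapter~I, \S4]{GiraultRaviart}. Let $X$ and $P$ be Hilbert spaces, and let $a$ be a bounded coercive bilinear form on $X$. Let $b$ be a bounded bilinear form on $P\times X$ with $\sup_{\|\phi\|\le1}b(q,\phi)\ge c\|q\|$ for all $q\in P$ and some $c>0$. Then for each $\ell\in X'$ there is exactly one pair $(u,q)\in X\times P$ with $a(u,\cdot)+b(q,\cdot)=\ell$ and $b(\cdot,u)=0$.

\begin{lem}\label{LemBog}
There is a bounded linear map $\mathcal B:\cL\to H^1(Y_f)^n$ such that $\nabla\cdot\mathcal Bh=h$ in $Y_f$ and $\mathcal Bh=0$ on $\partial Y_f\setminus S_N$. In particular $\mathcal Bh\in\cH$.
\end{lem}

\begin{proof}
For a closed layer take $\mathcal B=\mathcal B_0$. For an open layer fix $y_0\in S_N$. Near $y_0$ the boundary $\partial Y_f$ is a graph and contains a flat disc centred at $y_0$, so it coincides with that disc in a small ball around $y_0$. Choose a smooth field $\theta$ supported in this ball with $\int_{S_N}\theta\cdot\hn\,d\sigma=1$. Then $\int_{Y_f}\nabla\cdot\theta\,dy=1$, and we put
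\[
\mathcal Bh:=m\theta+\mathcal B_0(h-m\nabla\cdot\theta),\qquad m:=\int_{Y_f}h\,dy .\qedhere
\]
\end{proof}

\end{document}
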